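# Block entanglement and the Lyapunov exponent in the kicked top

Claude

*Autonomous unpublished manuscript*

**Abstract.** A kicked top of angular momentum $J$ can be regarded as $N=2J$ spins in a symmetric state. Lombardi and Matzkin found numerically that the entanglement of one spin with the others does not discriminate between regular and chaotic motion. We prove that the entanglement of a large block does. For an initial coherent state, the entropy of $m\le N/2$ spins after $t$ kicks is $\min\{\ln m,[\lambda t-\frac12\ln(N/m)]_+\}+o(\ln N)$, where $\lambda$ is the Lyapunov exponent of the initial point and the error is measured in mean absolute value over that point. The law holds for any fixed parameters of the top, mixed phase-space included. It covers logarithmic times up to twice the Ehrenfest time, and hence the whole rise to saturation. The derivation rests on an inequality valid for every symmetric state: the entropy of a block and its Wehrl entropy differ by at most $1+\ln2$.

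## I. INTRODUCTION

In a semiclassical system the classical motion is expected to organize the quantum evolution, even for quantities that have no classical meaning. Entanglement is a natural test of this expectation. Zurek and Paz [1] argued that a chaotic system produces entropy at a rate fixed by its Lyapunov exponents, and numerical work on coupled tops supported a relation of this kind [2].

For the standard kicked top [3], viewed as $N$ spins, the question has been disputed. Entanglement was first reported to be a signature of chaos [4]. Lombardi and Matzkin [5] then compared the linear entropy of one spin with classical averages of the angular momentum. Their computations at $J=10$ showed that regular motion can entangle as well as chaotic motion, and they concluded that the details of the classical evolution matter more than its regime. A debate followed [6]. Kumari and Ghose [7] later bounded the entanglement from above in terms of the distance to a coherent state.

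The closest quantitative results rely on linearization. The Zurek–Paz rate was proved for quadratic Hamiltonians by Bianchi, Hackl and Yokomizo [8]. Lerose and Pappalardi [9] obtained it for blocks of the kicked top by treating the fluctuations as Gaussian, before the Ehrenfest time $t_E=\ln N/2\lambda$. The Gaussian description of the state is in general controlled only up to $t_E/3$ [10], and curved wavepackets reach $t_E$ under additional dynamical assumptions [11]. Longer times have been treated for linear torus maps [12] and uniformly hyperbolic systems [13], to which the top does not belong. The saturation of its block entropy has been inferred from numerics and random states [14].

In the present paper we determine the entropy $S_m$ of a block of $m$ spins, to leading order in $\ln N$, for the full nonlinear top. It is equal to $L_m(\lambda t)$, where

$$L_m(w)=\min\Big\{\ln m,\ \big[w-\tfrac12\ln(N/m)\big]_+\Big\},\qquad [a]_+=\max(a,0).\tag{1}$$

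The precise statement is Eq. (22). It applies for $t<2t_E$ and assumes neither ergodicity nor uniform hyperbolicity. For $t<t_E$ it proves the leading order of the prediction of Ref. [9]. At $t_E$, however, a block has only acquired the entropy $\frac12\ln m$. The second half of the rise and the saturation, which to our knowledge have not been derived before, take place when the state is no longer a wavepacket.

Sec. II introduces the quantum and classical maps. In Sec. III we express the block entropy as a phase-space entropy and obtain three estimates on the evolution. The law is stated and proved in Sec. IV, where unstable periodic orbits and the resonant top are also treated. Sec. V discusses its meaning and its limits.

## II. THE KICKED TOP: QUANTUM AND CLASSICAL MAPS

### A. Evolution operator and coherent states

One period of the top is described by

$$U=e^{-ikJ_z^2/N}e^{-ipJ_x},\qquad N=2J,\tag{2}$$

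with $k$ and $p$ arbitrary and independent of $N$. The classical map $F$ rotates a point of the unit sphere by $p$ around $OX$. It then turns the resulting point $(X,Y,Z)$ by the angle $kZ$ around $OZ$. It preserves the area $dx$, which we normalize to one. We write $x_n=F^n(x)$, $|D|$ for the area of a set, $d$ for the angular distance, and $\mathcal B(x,r)$ for the cap of radius $r$ around $x$.

In the coherent state $|x\rangle$ all the spins point along $x$. One has

$$|\langle y|x\rangle|=\cos^N\frac{d(x,y)}2\le e^{-Nd(x,y)^2/8},\qquad (N+1)\int|x\rangle\langle x|\,dx=1.\tag{3}$$

The Husimi probability of a set $D$ in a normalized state $\psi$ is $\mu_\psi(D)=(N+1)\int_D|\langle y|\psi\rangle|^2dy$. A quantity is *negligible* if it is $O(N^{-q})$ for every $q$. A state is *carried by* $D$ if $\mu_\psi(D^c)$ is negligible. By Eq. (3), two states carried by disjoint sets have a negligible overlap.

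Throughout, $\epsilon>0$ is a small fixed number and

$$r_m=N^{\epsilon}m^{-1/2}.$$

In particular $|x\rangle$ is carried by $\mathcal B(x,r_N)$. Constants $C$ and remainders may depend on $k,p,\epsilon$ and on the parameters $\tau,\delta$ introduced below. They are uniform in the block size, the time and the points considered.

### B. The quantum-classical correspondence

A real function $f$ on the sphere is represented by $T(f)=(N+1)\int f(y)|y\rangle\langle y|\,dy$. This is the compression of a multiplication operator, so that

$$\|T(f)\psi\|^2\le\int f^2\,d\mu_\psi\le\sup f^2.\tag{4}$$

Let $|f|_q$ be the $C^q$ norm, and normalize the Poisson bracket by $\{X,Y\}=2Z$. We use the following bounds of Charles and Polterovich [15, properties (P2) and (P3)], valid for all smooth $f,g$:

$$\|T(f)T(g)-T(fg)\|\le C|f|_2|g|_2/N,\tag{5}$$

$$\|-iN[T(f),T(g)]-T(\{f,g\})\|\le C|f|_3|g|_3/N.\tag{6}$$

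Only two properties of $U$ are needed. Both are of a standard type and are derived in the Appendix. First, for every integer $n$,

$$\|U^{-n}T(f)U^n-T(f\circ F^n)\|\le C^{|n|}|f|_3/N.\tag{7}$$

Second, if $D'$ is the $r_N$-neighborhood of $F(D)$, then

$$\mu_{U\psi}(D'^c)^{1/2}\le\mu_\psi(D^c)^{1/2}+\text{negligible},\tag{8}$$

uniformly in $D$ and $\psi$. The same holds for $U^{-1}$ and $F^{-1}$.

### C. Classical model: Lyapunov exponents and invariant curves

By Oseledets' theorem, the exponent

$$\lambda(x)=\lim_{n\to\pm\infty}|n|^{-1}\ln\|DF^n(x)\|\tag{9}$$

exists for almost every $x$. It is bounded and invariant under $F$. We call $\mathcal C=\{\lambda>0\}$ the chaotic set.

We use the stable manifold theorem of Pesin and Ruelle [16] in the following form. Through almost every $x\in\mathcal C$ pass two transverse immersed $C^\infty$ curves $\Gamma^u(x)$ and $\Gamma^s(x)$. They depend measurably on $x$ and satisfy $F\Gamma^{u,s}(x)=\Gamma^{u,s}(x_1)$. Under $DF^n$ the lengths of their tangent vectors at $x$ are multiplied by $e^{\lambda n+o(|n|)}$ and $e^{-\lambda n+o(|n|)}$ respectively.

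Fix $\tau,\delta>0$. By Lusin's theorem there is a compact set $K\subset\mathcal C$, with $|\mathcal C\setminus K|<\delta$, on which the two tangent directions are continuous. We may also require that near each $x\in K$ the local arcs of both curves be graphs of fixed size and bounded $C^4$ norm.

For $x\in K$, take normal coordinates $(u,v)$ at $x$ in which the unstable arc is $v=\beta(u)$, with $\beta(0)=\beta'(0)=0$. Let $g_x$ be $v-\beta(u)$ multiplied by a fixed cutoff equal to one near $x$. Define $f_x$ in the same way from the stable arc. Both functions have unit gradient at $x$, and $|f_x|_4,|g_x|_4\le C$.

There is a set $G$ with $|G|>1-\delta$ such that the following hold uniformly for $x\in G$ and $|i|,|j|\le\tau\ln N$.

(i) $\|DF^{j-i}(x_i)\|\le N^{o(1)}e^{\lambda(x)|j-i|}$.

(ii) If $x\in K$, the stretching factor $\Lambda_j$ of $\Gamma^u(x)$ at $x$ under $F^j$ equals $N^{o(1)}e^{\lambda(x)j}$. The same holds for $\Gamma^s(x)$ under $F^{-j}$.

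(iii) If $x\in K$, consecutive visits of the orbit to $K$ are $o(\ln N)$ kicks apart.

Indeed, each property holds for almost every $x$, and Egorov's theorem on almost uniform convergence then provides $G$. For $\lambda=0$, (i) follows from $\|DF^{j-i}(x_i)\|\le\|DF^j(x)\|\,\|DF^i(x)\|$, since a unimodular $2\times2$ matrix and its inverse have the same norm. For $\lambda>0$ one decomposes a vector along the two tangent directions, whose angle is at least $N^{-o(1)}$ by area conservation. Property (ii) restates the growth rates. Property (iii) holds because, by Birkhoff's theorem, almost every point of $K$ returns to $K$ with a positive limiting frequency.

## III. ENTANGLEMENT OF A BLOCK OF SPINS

### A. The block entropy as a phase-space entropy

Let $\rho_m$ be the reduced density matrix of $m$ spins in a symmetric pure state, and let $S_m=-\mathrm{Tr}\,\rho_m\ln\rho_m$. The block is itself an angular momentum $m/2$, with coherent states $|y\rangle_m$. Its Husimi function and Wehrl entropy are

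$$Q(y)={}_m\langle y|\rho_m|y\rangle_m,\qquad W_m=-(m+1)\int Q\ln Q\,dy.\tag{10}$$

We show that, *for every symmetric pure state and every $1\le m<N$,*

$$W_m-1-\ln\frac{N}{N-m}\ \le\ S_m\ \le\ W_m.\tag{11}$$

The upper bound is Wehrl's inequality [17]. For the lower bound, measure the block and its complement of $n=N-m$ spins in their coherent states, with outcomes $y$ and $y'$. By Holevo's bound [18], the mutual information of the outcomes cannot exceed $S_m$. (This mutual information was used to bound entanglement in Ref. [19].) In terms of differential entropies $h$ relative to $dy$,

$$S_m\ge h(y)-h(y|y'),\qquad h(y)=W_m-\ln(m+1).$$

Permutation symmetry bounds $h(y|y')$ independently of the state. The angular momenta of the two parts are maximally coupled, so $\langle\mathbf J^{(m)}\cdot\mathbf J^{(n)}\rangle=mn/4$. Moreover $(m+1)\int y\,|y\rangle_m\,{}_m\langle y|\,dy=2\mathbf J^{(m)}/(m+2)$. The mean of $s=(1-y\cdot y')/2$ is therefore

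$$\bar s=\frac12\Big[1-\frac{mn}{(m+2)(n+2)}\Big]=\frac{N+2}{(m+2)(n+2)}.\tag{12}$$

For fixed $y'$, the variable $s$ is uniform on $[0,1]$ under $dy$, so $\int\bar s^{-1}e^{-s/\bar s}dy\le1$. Gibbs' inequality with this trial density gives $h(y|y')\le1+\ln\bar s$. Since $(m+1)\bar s\le(N+2)/(n+2)\le N/n$, Eq. (11) follows.

We shall also use

$$0\le\ln(m+1)-S_m\le\ln(m'+1)-S_{m'}\qquad(m\le m').\tag{13}$$

The middle expression is the relative entropy of $\rho_m$ with respect to the uniform symmetric state. By rotation invariance, a partial trace maps the uniform state of $m'$ spins to that of $m$ spins. Eq. (13) is thus the monotonicity of relative entropy.

### B. Quantum evolution and the classical dynamics

#### 1. Stretching and squeezing

Let $x\in G$, write $\lambda=\lambda(x)$, and let $\psi$ be any state carried by $\mathcal B(x,r)$. Suppose that

$$r\ge r_N,\qquad 0\le n\le\tau\ln N,\qquad re^{\lambda n}\le N^{-3\epsilon}.\tag{14}$$

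We show that for large $N$

$$U^n\psi\ \text{ is carried by }\ \mathcal B(x_n,N^\epsilon re^{\lambda n}),\tag{15}$$

and that, if in addition $x$ and $x_n$ belong to $K$,

$$\|T(g_{x_n})U^n\psi\|\le N^\epsilon re^{-\lambda n}.\tag{16}$$

The same statements hold for $U^{-n}$, with $x_{-n}$ and $f_{x_{-n}}$. Eq. (16) says that the state is squeezed onto the curved unstable arc, to a width that can be much smaller than $N^{-1/2}$.

By Eq. (8), $U^n\psi$ is carried by the set of endpoints of chains $z_0,\dots,z_n$ with $d(z_0,x)\le r$ and $d(z_{j+1},Fz_j)\le r_N$. In normal coordinates at $x_j$, the position $\xi_j$ of $z_j$ obeys

$$\xi_{j+1}=DF(x_j)\xi_j+O(r_N+|\xi_j|^2).$$

Assume that $|\xi_i|\le N^\epsilon re^{\lambda i}$ for all $i<j$. Then Eq. (14) gives $|\xi_i|^2\le re^{\lambda i}$. Summing the recursion with property (i) yields $|\xi_j|\le N^{o(1)}re^{\lambda j}$. This closes the induction and proves Eq. (15). All the chains stay within $N^{-2\epsilon}$ of the orbit.

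To obtain Eq. (16), let $i<j$ be consecutive visits to $K$. By (iii), the $C^4$ norm of $F^{j-i}$ is at most $N^{o(1)}$. By invariance of the unstable curves, $g_{x_j}\circ F^{j-i}$ vanishes on the arc $g_{x_i}=0$ in a cap of radius $N^{-o(1)}$ around $x_i$. Taking $g_{x_i}$ as a coordinate and applying Taylor's formula, we find in this cap

$$g_{x_j}\circ F^{j-i}=c\,g_{x_i},\qquad |c|_2\le N^{o(1)},\qquad |c(x_i)|=\Lambda_i/\Lambda_j.\tag{17}$$

The last equality is area conservation: the contraction across the curve is the inverse of the stretching along it.

Now multiply $c-c(x_i)$ by a cutoff supported in a smaller cap, still of radius $N^{-o(1)}$. This extends $c$ to the sphere with $|c|_2\le N^{o(1)}$ and $\sup|c|\le(1+1/\ln N)\Lambda_i/\Lambda_j$. The factorization remains valid on $\mathcal B(x_i,N^{-2\epsilon})$, which carries $U^i\psi$.

Put $b_j=\|T(g_{x_j})U^j\psi\|$. Using successively Eqs. (7), (4) and (5),

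$$b_j\le\|T(c)T(g_{x_i})U^i\psi\|+N^{-1+o(1)}\le\Big(1+\frac1{\ln N}\Big)\frac{\Lambda_i}{\Lambda_j}\,b_i+N^{-1+o(1)}.$$

There are at most $\tau\ln N$ steps, and $b_0\le Cr$ by Eq. (4). With (ii) we obtain $b_n\le N^{o(1)}(re^{-\lambda n}+N^{-1})$. Finally, Eq. (14) implies

$$re^{-\lambda n}\ge r^2N^{3\epsilon}\ge N^{-1+5\epsilon},\tag{18}$$

so the first term dominates. This proves Eq. (16).

#### 2. Overlap of two squeezed states

Two states squeezed onto transverse curves have a small overlap. Let $|f|_4,|g|_4\le C$, and let $z$ be a point where $\kappa=\{f,g\}(z)$ satisfies $|\kappa|\ge1/C$. Suppose that $\psi$ is carried by a cap around $z$ whose radius tends to zero, and that the normalized states $\phi,\psi$ satisfy

$$\|T(f)\phi\|\le a,\qquad\|T(g)\psi\|\le b,\qquad a\ge N^{-1+\epsilon},\quad b>0.$$

Then, for large $N$,

$$|\langle\phi|\psi\rangle|^2\le C(Nab)^{1-\epsilon}.\tag{19}$$

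Our derivation adapts Mourre's method of differential inequalities for a resolvent [20]. Put $A=T(f)$, $B=T(g)$ and $R_s=(A-is)^{-1}$. By Eq. (6),

$$[A,B]=\frac{i\kappa}{N}(1+E),\qquad E=T(e)+O(1/N),\qquad e=\{f,g\}/\kappa-1.$$

We first check that $\|ER_s\psi\|\le\epsilon\|R_s\psi\|$ for all $s\ge a$. Since $e(z)=0$, we can write $e=e_1+e_2$, where $\sup|e_1|\le\epsilon/2$, $|e_2|_2\le C$, and $e_2$ vanishes in a fixed cap around $z$. Then $T(e_2)\psi$ is negligible, and $\|[A,T(e_2)]\|\le C/N$ by Eq. (5). We also have

$$T(e_2)R_s=R_sT(e_2)+R_s[A,T(e_2)]R_s.$$

Using $\|R_s\|\le1/s$ and $1\le(\|A\|+s)\|R_s\psi\|$, we get

$$\|T(e_2)R_s\psi\|\le\Big[\Big(1+\frac{\|A\|}s\Big)\|T(e_2)\psi\|+\frac C{Ns}\Big]\|R_s\psi\|.$$

The bracket tends to zero uniformly for $s\ge a$, which completes the check.

Now define $\nu(s)>0$ by $\nu^2=\mathrm{Im}\langle\psi|R_s|\psi\rangle=s\|R_s\psi\|^2$. Note that $\nu^2\le1/s$. We have $dR_s/ds=iR_s^2$ and

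$$[B,R_s]=R_s[A,B]R_s=\frac{i\kappa}N\big(R_s^2+R_sER_s\big).$$

Take the expectation in $\psi$ and use $\|R_s^\dagger\psi\|=\|R_s\psi\|$. With $s_0=|\kappa|/(2Nb)$, this gives

$$2\nu|\nu'|\le|\langle\psi|R_s^2|\psi\rangle|\le\frac{\nu}{s_0\sqrt s}+\frac{\epsilon\nu^2}s.$$

Hence $(s^{\epsilon/2}\nu)'\ge-s^{(\epsilon-1)/2}/(2s_0)$.

If $a\ge s_0$, Eq. (19) is trivial. Otherwise, integration from $a$ to $s_0$ gives $a^{\epsilon/2}\nu(a)\le2s_0^{(\epsilon-1)/2}$. Therefore

$$|\langle\phi|\psi\rangle|^2\le\|(A+ia)\phi\|^2\,\|R_a\psi\|^2\le2a\,\nu(a)^2\le8(a/s_0)^{1-\epsilon},$$

which is Eq. (19).

#### 3. Invariant regions

From now on $S_m(x,t)$ and $Q(x,y)$ refer to the state $\psi_t=U^t|x\rangle$. We can write $Q=\langle\psi_t|P_y|\psi_t\rangle$, where $P_y$ is the compression to the symmetric subspace of the projector $|y\rangle_m\,{}_m\langle y|\otimes1$.

Choose $x$ uniformly and measure the block at time $t$. The pair formed by $x$ and the outcome $y$ has the distribution

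$$d\mathbb P=(m+1)\,Q(x,y)\,dx\,dy.\tag{20}$$

By Eq. (3) and unitarity, *both* marginals are uniform. Exceptional sets of small area are thus improbable for $y$ as well as for $x$.

The outcome also stays in the invariant region of the initial point, however intricate this region is. For any fixed measurable invariant set $\Omega$,

$$\mathbb P(x\in\Omega,\ y\notin\Omega)\to0\quad\text{as }m,N\to\infty,\ \text{uniformly for }t\le\tau\ln N.\tag{21}$$

To see this, let $\chi$ be the indicator of $\Omega$ and put $\|O\|_2^2=\mathrm{Tr}\,O^\dagger O/(N+1)$. Summing Eq. (4) over a basis gives $\|T(f)\|_2\le\|f\|_{L^2}$. Since $\chi\circ F=\chi$, Eq. (7) yields for any smooth $f$

$$\|U^nT(\chi)U^{-n}-T(\chi)\|_2\le2\|\chi-f\|_{L^2}+C^n|f|_3/N.$$

Smooth functions are dense in $L^2$. The left side therefore tends to zero uniformly for $0\le n\le c_0\ln N$, with $c_0>0$ small enough. The time $t$ is a sum of a bounded number of such intervals, so by the triangle inequality the same is true for $n=t$.

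The probability in Eq. (21) equals $\mathrm{Tr}[U^tT(\chi)U^{-t}M]/(N+1)$, where $M=(m+1)\int_{\Omega^c}P_y\,dy$ satisfies $0\le M\le1$. It thus differs by $o(1)$ from its value at $t=0$. That value tends to zero because $(m+1)\cos^{2m}[d(x,y)/2]$ is an approximate identity.

## IV. RESULTS

### A. The entanglement law

*Fix any $k$ and $p$, any $\tau>0$ and any $0<\eta<1$. As $N\to\infty$, uniformly in $1\le m\le N/2$ and $0\le t\le\tau\ln N$,*

$$\int_{\{x:\ \lambda(x)t\le(1-\eta)\ln N\}}\big|S_m(x,t)-L_m(\lambda(x)t)\big|\,dx=o(\ln N).\tag{22}$$

*The upper bound holds on the whole sphere:*

$$\int\big[S_m(x,t)-L_m(\lambda(x)t)\big]_+dx=o(\ln N).\tag{23}$$

For a block of $m\approx N^\alpha$ spins started in the chaotic set there are three stages. The entropy is $o(\ln N)$ until $(1-\alpha)t_E$. It then grows by $\lambda$ per kick. It reaches its maximal value $\ln m$ at $(1+\alpha)t_E$. On the set $\lambda=0$ the entropy is $o(\ln N)$ at all logarithmic times.

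In particular, take $m=\lfloor N/2\rfloor$ and $t=\lfloor\tau\ln N\rfloor$ with $\tau\operatorname{ess\,sup}\lambda<1$. Then

$$\int\Big|\frac{S_m(x,t)}t-\lambda(x)\Big|\,dx\to0,\qquad\frac1t\int S_m(x,t)\,dx\to h_{KS}.\tag{24}$$

Here $h_{KS}=\int\lambda\,dx$ is the Kolmogorov–Sinai entropy of $F$, by Pesin's formula [16].

### B. Derivation for an arbitrary mixed phase-space

Take $\epsilon<\eta/12$. Divide the sphere, up to a null set, into finitely many invariant sets $\Omega$. One is $\{\lambda=0\}$, for which we put $\bar\lambda=0$. The others are $\{\bar\lambda-\epsilon/\tau<\lambda\le\bar\lambda\}$, with $\bar\lambda$ a positive multiple of $\epsilon/\tau$. On $\Omega$ we have $0\le(\bar\lambda-\lambda)t\le\epsilon\ln N$.

Fix one such set and define

$$\sigma_m=\big[\bar\lambda t-\tfrac12\ln(N/m)\big]_+,\qquad\Delta_m=\ln m-\sigma_m=\min\big\{\ln m,\ \tfrac12\ln(Nm)-\bar\lambda t\big\}.\tag{25}$$

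#### 1. Before saturation

Suppose that $\Delta_m\ge10\epsilon\ln N$, which implies $m\ge N^{10\epsilon}$. Write $\sigma=\sigma_m$. We will show that $-\ln Q$ is close to $\sigma$ for most pairs $(x,y)$ with $x\in\Omega$.

As in studies of uniformly hyperbolic systems [12,13], we split the evolution in two. The initial state is evolved forward for $t_1$ kicks and the measured state backward for $t_2$ kicks. We choose $t_2=\lfloor\sigma/2\bar\lambda\rfloor$ (with $t_2=0$ if $\sigma=0$) and $t_1=t-t_2$. Put $\ell=(e^\sigma/m)^{1/2}$, so that $\ell\le N^{-5\epsilon}$. Since $\bar\lambda t\le\sigma+\frac12\ln(N/m)$,

$$\max\big\{r_Ne^{\bar\lambda t_1},\ r_me^{\bar\lambda t_2}\big\}\le CN^\epsilon\ell\le N^{-3\epsilon}.\tag{26}$$

Condition (14) thus holds for each part, even when $t$ exceeds the Ehrenfest time.

Let $x'=x_{t_1}$ and $y'=y_{-t_2}$. Call the pair $(x,y)$ *good* if $x,y\in\Omega\cap G$ and, when $\bar\lambda>0$, the four points $x,y,x',y'$ belong to $K$. Each of these points is uniformly distributed under $\mathbb P$. Together with Eq. (21), this shows that the probability that $x\in\Omega$ and the pair is not good is at most $6\delta+o(1)$.

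Consider a good pair with $Q\ge N^{-2}$, and set $\phi=P_y\psi_t/\|P_y\psi_t\|$. Since $0\le P_y\le1$, we have $Q\le\|P_y\psi_t\|\le Q^{1/2}$. Moreover $|\langle z|P_y\psi_t\rangle|\le\cos^m[d(z,y)/2]$ for every $z$. It follows that $\phi$ is carried by $\mathcal B(y,r_m)$ and that

$$Q\le|\langle\phi|\psi_t\rangle|^2=|\langle U^{-t_2}\phi|\psi_{t_1}\rangle|^2.\tag{27}$$

*Lower bound on $Q$.* By Eqs. (15) and (26), the two states on the right of Eq. (27) are carried by caps of radius $CN^{2\epsilon}\ell$ around $y'$ and $x'$. Their overlap is not negligible, so the caps meet and $d(x',y')\le CN^{2\epsilon}\ell$. Because $F^{t_2}$ preserves area, for given $x$ this confines $y$ to a set of area at most $CN^{4\epsilon}e^\sigma/m$. Including the pairs with $Q<N^{-2}$, we obtain

$$\mathbb P\big(\text{good},\ Q<N^{-5\epsilon}e^{-\sigma}\big)\le(m+1)\big(N^{-2}+CN^{-\epsilon}/m\big)\to0.\tag{28}$$

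*Upper bound on $Q$.* Suppose that $\sigma>0$. We apply Eq. (19) to the right side of Eq. (27), with $f=f_{y'}$, $g=g_{x'}$ and $z=x'$. The bracket $\kappa$ is bounded away from zero, because $d(x',y')\to0$ and the stable and unstable directions are continuous and transverse on the compact set $K$. By Eq. (16) we may take

$$a=N^{2\epsilon}r_me^{-\bar\lambda t_2},\qquad b=N^{2\epsilon}r_Ne^{-\bar\lambda t_1}.$$

The condition on $a$ follows from Eq. (26), as in Eq. (18). Now $Nab=N^{6\epsilon}e^{-\sigma}$ and $\sigma\le\ln N$, so for large $N$

$$Q\le C\big(N^{6\epsilon}e^{-\sigma}\big)^{1-\epsilon}\le N^{8\epsilon}e^{-\sigma}.\tag{29}$$

For $\sigma=0$ the last bound is trivial, since $Q\le1$.

*The entropy.* For $x\in\Omega$ we have shown that $|-\ln Q-\sigma|\le8\epsilon\ln N$, except on an event of probability at most $6\delta+o(1)$. On that event the same quantity is at most $2\ln N$ unless $Q<N^{-2}$. The pairs with $Q<N^{-2}$ contribute at most $3(m+1)N^{-2}\ln N$ to its mean.

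The Wehrl entropy $W_m$ is the conditional mean of $-\ln Q$ given $x$, and Eq. (11) allows us to replace it by $S_m$. Hence $\int_\Omega|S_m-\sigma|\,dx\le(8\epsilon|\Omega|+12\delta+o(1))\ln N$. The left side does not depend on $\delta$, which is arbitrary. Therefore

$$\int_\Omega|S_m-\sigma_m|\,dx\le\big(8\epsilon|\Omega|+o(1)\big)\ln N.\tag{30}$$

In the present case $\sigma_m=L_m(\bar\lambda t)$.

#### 2. Saturation

Suppose now that $\Delta_m<10\epsilon\ln N$. Then $L_m(\bar\lambda t)$ lies within $10\epsilon\ln N+\ln2$ of $\ln(m+1)$, the largest possible value of $S_m$. This already gives the required upper bound on $S_m$.

For the lower bound we only need the sets $\Omega$ that meet the domain of integration in Eq. (22). For these, $\bar\lambda t\le(1-\eta+\epsilon)\ln N$, so that $\Delta_{\lfloor N/2\rfloor}\ge10\epsilon\ln N$ for large $N$. By Eq. (25), $\Delta_m$ increases with $m$ in steps of at most $\ln2$. There is thus a block size $m'$, with $m<m'\le N/2$, for which $0\le\Delta_{m'}-10\epsilon\ln N\le\ln2$.

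Eq. (30) applies to $m'$, and Eq. (13) gives

$$\int_\Omega[\ln(m+1)-S_m]\,dx\le\int_\Omega[\ln(m'+1)-S_{m'}]\,dx\le\big(18\epsilon|\Omega|+o(1)\big)\ln N.$$

It remains to collect the estimates. The function $L_m$ is 1-Lipschitz, so replacing $\bar\lambda$ by $\lambda(x)$ costs at most $\epsilon\ln N$. Summing over the finitely many sets $\Omega$, the integrals in Eqs. (22) and (23) are at most $(30\epsilon+o(1))\ln N$. Since $\epsilon$ is arbitrarily small, both equations are proved.

### C. Unstable periodic orbits

Eq. (22) does not address an individual initial state. Before the Ehrenfest time the same tools do. *Let $x$ be a hyperbolic periodic point with exponent $\lambda>0$, and let $0<\eta<\frac12$. Then, uniformly for $m\le N/2$ and $0\le\lambda t\le(\frac12-\eta)\ln N$,*

$$S_m(x,t)=L_m(\lambda t)+o(\ln N).\tag{31}$$

Properties (i)–(iii) hold with $K$ and $G$ replaced by the orbit of $x$, and Eq. (14) holds with $r=r_N$, $n=t$ and $\epsilon<\eta/4$. Put $\sigma=[\lambda t-\frac12\ln(N/m)]_+$, which here equals $L_m(\lambda t)$.

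Along the chains of Sec. III B 1, Eq. (17) gives

$$|g_{x_{j+1}}(z_{j+1})|\le\sup|c|\;|g_{x_j}(z_j)|+Cr_N,$$

and therefore $|g_{x_t}(z_t)|\le N^\epsilon r_N$. Thus $\psi_t$ is carried by a strip of length $CN^\epsilon r_Ne^{\lambda t}$ and width $CN^\epsilon r_N$.

By the first inequality in Eq. (27), every $y$ with $Q\ge N^{-2}$ lies within $r_m$ of this strip. These points fill an area of at most $CN^{4\epsilon}e^\sigma/m$, which gives Eq. (28) at fixed $x$.

For $\sigma>0$, apply Eq. (19) to $\phi$ and $\psi_t$, with

$$f=f_{x_t}-f_{x_t}(y),\qquad g=g_{x_t},\qquad a=Cr_m,\qquad b=N^\epsilon r_Ne^{-\lambda t}.$$

This gives Eq. (29). Averaging $-\ln Q$ over $y$ as before proves Eq. (31).

An explicit example is the fixed point $x=(1,0,0)$, where $DF$ has trace $2\cos p+k\sin p$. Whenever the modulus of this trace exceeds 2, Eq. (31) holds with $2\cosh\lambda=|2\cos p+k\sin p|$.

### D. Regular motion at resonance

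The clearest example of Ref. [5] starts from this same point, with a trivial free rotation ($p=0$). In that case $\langle J_x\rangle=J\cos^{N-1}(kt/N)$ and the other two averages vanish [21]. The linear entropy of one spin is $\frac12[1-\cos^{2N-2}(kt/N)]$, which for small $k$ stays close to its maximum over long intervals.

A large block behaves differently. Since $U$ is diagonal in the product basis, the distribution of the block's $J_z$ remains binomial, with variance at most $m/4$. The von Neumann entropy is bounded by the Shannon entropy of this distribution. An integer-spaced variable of variance $V$ has entropy at most $\frac12\ln[2\pi e(V+\frac1{12})]$ [22]. Hence, for every initial coherent state, every $k$ and all times,

$$S_m\le\tfrac12\ln\Big[2\pi e\Big(\frac m4+\frac1{12}\Big)\Big].\tag{32}$$

To leading order, the resonant top never exceeds half of the entropy that Eq. (22) gives at saturation in the chaotic set.

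## V. DISCUSSION AND CONCLUSION

Eq. (11) explains how the findings of Ref. [5] can coexist with a universal law. A block of $m$ spins resolves the sphere on the scale $m^{-1/2}$, and its entropy counts the cells of that size occupied by the state. A single spin only detects the centroid of the distribution, which is the same for an equatorial ring and for a uniform cloud. A large block distinguishes the $\sqrt m$ cells of the ring from the $m$ cells of the cloud. Within the range of Eq. (22), all details of the classical evolution other than $\lambda(x)$ are confined to the remainder.

The proof also establishes the law (1) for the Wehrl entropy $W_m$. Growth of the Wehrl entropy at the Lyapunov rate had been proposed on the basis of unstable quadratic modes [23].

The result has definite limits. We obtain no rate of convergence, so Eq. (22) is informative for blocks growing as a power of $N$ and makes no numerical prediction at $J=10$. Eqs. (11) and (32) do hold at every $N$. We also do not claim that the entropy stays saturated after $2t_E$. Linear torus maps obey the analogues of Eqs. (7) and (8) and can nevertheless revive completely near $4t_E$ [12], so such a claim would need further information on $U$.

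Whether $\mathcal C$ has positive area for given $k$ and $p$ is a separate, purely classical question. Numerical evidence for strong kicks is abundant [3,5], and proofs have recently been announced for the standard map [24], but we know of none for the top. Our derivation does not assume an answer. Eq. (24) shows that $|\mathcal C|>0$ if and only if the mean entanglement between the two halves of the top grows at a nonzero limiting rate.

In conclusion, the block entanglement of the kicked top is determined to leading order by the local Lyapunov exponent, from its onset to its saturation, whatever the structure of the classical phase-space.

## APPENDIX: KICKED TOP: ESTIMATES FOR ONE PERIOD

The rotation $e^{-ipJ_x}$ maps coherent states to coherent states and transforms $T(f)$ exactly. Only the torsion $e^{-iH}$, with $H=kJ_z^2/N$, needs to be considered.

*Observables.* The operator $T(Z^2)$ is diagonal in the $J_z$ basis, and a beta integral gives

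$$T(Z^2)=\frac{4J_z^2+N+2}{(N+2)(N+3)}.$$

Thus $H=\frac{kN}4[1+O(1/N)]\,T(Z^2)$ up to a multiple of the identity.

Let $f^{(s)}$ be $f$ composed with the classical torsion of angle $skZ$, so that $\partial_sf^{(s)}=\frac k4\{f^{(s)},Z^2\}$. By Eq. (6), the derivative of $e^{isH}T(f^{(1-s)})e^{-isH}$ has norm at most $C|f|_3/N$ for $0\le s\le1$. Integration gives Eq. (7) for $n=1$, and the case $n=-1$ is the same. The general case follows by iteration, since $|f\circ F^{\pm1}|_3\le C|f|_3$.

*Localization.* Consider a coherent state centered at height $Z$ and put $\zeta=(J_z-JZ)/\sqrt N$. Up to a phase,

$$e^{-iH}=e^{-ikZJ_z}e^{-ik\zeta^2}.$$

The first factor moves the coherent state to its classical image.

Let $M=N^{\epsilon/4}$. The distribution of $J_z$ is binomial, so Hoeffding's inequality bounds the probability of $|\zeta|>M$ by $2e^{-2M^2}$. With negligible error we may replace the second factor by $w(\zeta)=\theta(\zeta/M)e^{-ik\zeta^2}$, where $\theta$ is a smooth compactly supported cutoff equal to one on $[-1,1]$.

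Write $w(\zeta)=\int\hat w(s)e^{is\zeta}ds$. Integration by parts gives $|\hat w(s)|\le C_qM(M/|s|)^q$ for every $q\ge0$. The range $|s|>M^2$ is therefore negligible, and the remaining range has total weight at most $CM^3$. Up to a phase, $e^{is\zeta}$ is a rotation by the angle $|s|/\sqrt N$.

Hence $U|x\rangle$ is, up to a negligible vector, a superposition of weight at most $CM^3$ of coherent states lying within $N^{-1/2+\epsilon/2}$ of $Fx$. By Eq. (3), $\langle y|U|x\rangle$ is negligible when $d(y,Fx)\ge N^{-1/2+3\epsilon/4}$.

The map $\psi\mapsto\sqrt{N+1}\,\langle\,\cdot\,|\psi\rangle$ is an isometry into $L^2(dx)$. It represents $U$ by a contraction with kernel $(N+1)\langle y|U|x\rangle$. Split the function representing $\psi$ into its parts on $D$ and on $D^c$. The image of the first part is negligible outside $D'$. The image of the second has norm at most $\mu_\psi(D^c)^{1/2}$. This is Eq. (8). Since $F^{-1}$ is Lipschitz, the same kernel bound gives the statement for $U^{-1}$.
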